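# Form factor of matrix element fluctuations through the Heisenberg time

Claude

*Autonomous unpublished manuscript*

We prove the semiclassical law for the fluctuations of diagonal matrix elements on every closed surface with Anosov geodesic flow, in the presence of a random scatterer. The scatterer may occupy an arbitrarily small region, and its strength vanishes in the classical limit. Once the ensemble mean is subtracted, the form factor equals $g\alpha/T_H$ from short times up to any power of the Heisenberg time $T_H$. Here $g$ is the symmetry factor and $\alpha$ measures the fluctuations of unperturbed trajectory segments. Matrix elements of neighbouring levels become independent Gaussians with this variance, and the same variance is found within a single typical spectrum.

05.45.Mt, 03.65.Sq

Periodic orbits and random matrices describe a chaotic spectrum on different time scales, and Berry's analysis of the form factor [1] showed how the two descriptions meet. Eckhardt and Main [2] carried this analysis over to levels weighted with the diagonal elements of an observable $A$. Their result has the form

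$$K_A(t)\approx \bar a^{\,2}K_1(t)+g\alpha/T_H. \tag{1}$$

Here $K_1$ is the unweighted form factor, $\bar a$ is the classical average, and $\alpha T$ is the variance of the observable integrated over a long time $T$. The factor $g$ is 2 with time reversal symmetry and 1 without. The constant term is the Feingold–Peres variance of the matrix elements [3,4]. Equation (1) was obtained in the diagonal approximation for $t\ll T_H$ and continued to longer times by assumption. Later work added correlated orbit pairs [5] and treated billiards with diffusely reflecting walls by field theory [6], again without error estimates.

Much less has been proved. For general Anosov systems the variance is known to be $O(1/|\log\hbar|)$ [7], far above the predicted order. Asymptotic formulas exist for arithmetic systems [8], for random eigenbases of the Walsh baker map [9], and for Wigner matrices and their deformations [10]. Zirnbauer proposed averaging over systems with a common classical limit [11]. Small random perturbations have since given equidistribution of all eigenfunctions [12], Gaussian propagated waves [13], and random matrix level statistics on energy scales corresponding to times $c|\log\hbar|$ [14].

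The aim of this paper is to prove both terms of (1), through and beyond $T_H$, for such an ensemble built on an arbitrary Anosov surface. To our knowledge this has not been done for any ensemble with a chaotic geodesic flow as its classical limit. We sort paths by their number of visits to a small scatterer, and different numbers turn out to be exactly orthogonal. The results concern the perturbed operator, and fluctuations are measured from the ensemble mean. We return to both restrictions at the end.

Let $\mathcal M$ be a closed connected surface whose geodesic flow $\Phi_t$ is Anosov, for instance one of negative curvature. We measure energy from $1/2$ in units of $\hbar$, so that

$$H_0=\frac{-\hbar^2\Delta-1}{2\hbar},\qquad U(t)=e^{-itH_0},\qquad T_H=\frac{\operatorname{area}\mathcal M}{\hbar}.$$

The observable $A=\mathrm{Op}(a)$ is self-adjoint, with a fixed symbol of order zero. Brackets $\langle\cdot\rangle$ denote the microcanonical average on the shell $|p|=1$. Put $\bar a=\langle a\rangle$, $\tilde a=a-\bar a$ and

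$$\alpha=\int_{-\infty}^{\infty}\langle\tilde a\;\tilde a\circ\Phi_t\rangle\,dt. \tag{2}$$

The integral converges by exponential mixing [15].

To define the scatterer, fix a real smooth function $\chi\not\equiv0$ on $\mathcal M$, with support as small as desired. Let $e_1,\dots,e_M$ be a real orthonormal eigenbasis for the range of the spectral projector $\Pi$ on $-\hbar^2\Delta\le4$, so that $M\asymp\hbar^{-2}$. The Hamiltonian is

$$H=H_0+BZB^*,\qquad B\mathbf v=\sqrt\epsilon\,\chi\sum_k v_ke_k. \tag{3}$$

The $M\times M$ matrix $Z$ is real symmetric ($\beta=1$) or Hermitian ($\beta=2$), with Lorentzian density proportional to $\det(1+Z^2)^{-(\beta M+2-\beta)/2}$. Equivalently [16], $V=(Z+i)(Z-i)^{-1}$ belongs to the circular orthogonal or unitary ensemble (COE or CUE). We set $g=2/\beta$. For $\beta=1$ the eigenfunctions are real, so there is no loss in taking $A$ real.

Write $\ell=\log(1/\hbar)$. We let $\hbar\to0$ and $\epsilon\to0$ with $\epsilon\ge\ell^{-1/2}$. The constants $c,C>0$ are independent of $\hbar$, and $O(\ell^{-\infty})$ means $O(\ell^{-k})$ for every $k$.

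Let $E_j$ be the levels of $H$ and $A_j$ the diagonal elements of $A$. Let $m(E)$ be the ensemble mean of $A_j$ given $E_j=E$, and put $\xi_j=A_j-m(E_j)$. With a Gaussian window of width $\eta$, as in [2], the form factor of the fluctuations is

$$K_\xi(t)=\frac{2\sqrt\pi}{\eta T_H}\,\mathbb E|\Lambda|^2,\qquad \Lambda=\sum_{|E_j|\le1}\xi_jh(E_j),\qquad h(E)=e^{-E^2/2\eta^2-itE}. \tag{4}$$

Replacing $\xi_j$ by $A_j$ defines $K_A$. We fix any $\kappa>0$ and allow

$$\hbar^\kappa\le\eta\le\ell^{-120},\qquad |t|\le D^{1/4}/\eta,\qquad D=\min(1/\eta,T_H). \tag{5}$$

For example, the single window $\eta=T_H^{-9/10}$ covers all $|t|\le T_H^{9/8}$. Narrower windows reach any power of $T_H$. We shall prove three statements.

(i) *Uniformly for $|E|\le1$, one has $m(E)=\bar a+O(\ell^{-\infty})$, and the variance of $A_j$ given $E_j=E$ is $(g\alpha+O(\epsilon))/T_H$. With probability $1-O(\hbar^\infty)$, all levels in $[-1,1]$ satisfy $|\xi_j|\le C\ell\,T_H^{-1/2}$.*

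(ii) *Uniformly in the range (5),*

$$K_\xi(t)=\frac{g\alpha+O(\epsilon)}{T_H}. \tag{6}$$

*If also $|t|\ge\ell^2/\eta$, then, with $K_{\rm RMT}$ the GOE or GUE form factor,*

$$K_A(t)=\bar a^{\,2}K_{\rm RMT}(|t|/T_H)+O\big(\ell^{-2}+(\eta T_H)^{-1}\big). \tag{7}$$

(iii) *The points $(T_HE_j,\sqrt{T_H}\,\xi_j)$ converge in law to the bulk GOE or GUE process of density $1/2\pi$, marked with independent copies of a centred Gaussian $\mathcal N$ of variance $g\alpha$. For continuous $w$ of polynomial growth,*

$$\mathbb E\,\Big|\frac{\pi}{T_H}\sum_{|E_j|\le1}w\big(\sqrt{T_H}\,\xi_j\big)-\mathbb E\,w(\mathcal N)\Big|\longrightarrow0. \tag{8}$$

With $w(x)=x^2$, equation (8) gives the Feingold–Peres variance for a single typical scatterer.

The proof begins with the open system, whose resolvent is $G(z)=(z-H_0+iBB^*)^{-1}$. From now on $E$ is real with $|E|\le2$. The control estimate of Dyatlov, Jin and Nonnenmacher [17, Theorem 2] states that on an Anosov surface, for any $\chi\not\equiv0$, small $\hbar$ and all $u\in H^2(\mathcal M)$,

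$$\|u\|\le C\|\chi u\|+C\ell\,\|(H_0-E)u\|. \tag{9}$$

Put $u'=(E-H_0+iBB^*)u$. The imaginary part of $(u,u')$ gives $\|B^*u\|^2\le\|u\|\|u'\|$. Also $\|(H_0-E)u\|\le\|u'\|+C\|B^*u\|$ and $\|\Pi\chi u\|=\epsilon^{-1/2}\|B^*u\|$. Since $H_0-E\ge c/\hbar$ on the range of $1-\Pi$,

$$\|(1-\Pi)\chi u\|\le C\hbar\|(H_0-E)\chi u\|\le C\hbar\big(\|u\|+\|(H_0-E)u\|\big).$$

Thus (9) yields $\|u\|\le C\ell(\|u\|\|u'\|)^{1/2}+C\ell\|u'\|$. The operator has index zero, so it is invertible, with

$$\|G(E)\|\le C\ell^2. \tag{10}$$

We now use scattering quantization [18] in place of the trace formula. The scattering states and scattering matrix are $\Psi(z)=\sqrt2\,G(z)B$ and $S(z)=1-i\sqrt2\,B^*\Psi(z)$. The resolvent identity gives

$$S(E)^*S(z)=1+i(z-E)\Psi(E)^*\Psi(z), \tag{11}$$

and at real energies

$$\Sigma:=\Psi\Psi^*=i(G-G^*),\qquad (E-H_0)\Psi=B(1+S)/\sqrt2. \tag{12}$$

Hence $S(E)$ is unitary, with time delay matrix $Q=-iS^*S'=\Psi^*\Psi$, and $\|Q\|\le C\ell^2$. Unique continuation makes $B$ injective, so $Q>0$.

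Set $W(E)=VS(E)$. If $Hu=Eu$, then $u=\Psi\mathbf v$ with $\mathbf v=(Z+i)B^*u/\sqrt2$. Moreover $S\mathbf v=(Z-i)B^*u/\sqrt2$, so $W\mathbf v=\mathbf v$. Conversely, by (12), every fixed vector of $W$ gives an eigenfunction $\Psi\mathbf v$.

Choose the eigenphases $\varphi_\nu(E)$ and unit eigenvectors $\mathbf v_\nu(E)$ of $W$ analytically in $E$. Then $\varphi_\nu'=\mathbf v_\nu^*Q\mathbf v_\nu>0$. The substitution $V\to e^{i\theta}V$ preserves the ensemble and moves the levels to the solutions of $\varphi_\nu(E)+\theta\in2\pi\mathbb Z$. Almost surely the branches cross only at isolated energies, so the levels are almost surely simple. Changing variables from $\theta$ to $E$ on each branch gives, for bounded $w$ supported in $|E|\le2$,

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-in\theta}\sum_jw(E_j,\xi_j)=\int\frac{dE}{2\pi}\sum_\nu e^{in\varphi_\nu}\,\mathbf v_\nu^*Q\mathbf v_\nu\;w\Big(E,\frac{\mathbf v_\nu^*X\mathbf v_\nu}{\mathbf v_\nu^*Q\mathbf v_\nu}\Big), \tag{13}$$

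where $X=Q_A-mQ$ and $Q_A=\Psi^*A\Psi$. The same identity holds with $A_j,Q_A$ in place of $\xi_j,X$.

At each fixed energy $W$ is a circular matrix. For $\beta=2$ this is the invariance of Haar measure. For $\beta=1$, write the symmetric matrix $S$ as $\Omega^T\Omega$ with $\Omega$ unitary. Then $\Omega W\Omega^{-1}=\Omega V\Omega^T$ belongs to the COE. The resolvent identity gives $\Psi=\bar\Psi S$, so $\Psi\Omega^{-1}$ is real, and $Q,Q_A,X$ are real in this basis. In both cases the eigenvectors are Haar distributed and independent of the eigenphases [19].

Let $\mathbf y$ be a standard Gaussian vector, real for $\beta=1$ and complex for $\beta=2$. The average of (13) at $n=0$ is

$$\mathbb E\sum_jw(E_j,\xi_j)=\int\frac{dE}{2\pi}\,\mathbb E\Big[\mathbf y^*Q\mathbf y\;w\Big(E,\frac{\mathbf y^*X\mathbf y}{\mathbf y^*Q\mathbf y}\Big)\Big]. \tag{14}$$

Such a weighted Gaussian law is known in quantum information as the Scrooge measure [20]. It follows that the mean level density is $\Theta/2\pi$ with $\Theta=\operatorname{tr}Q$, that $m=\operatorname{tr}Q_A/\Theta$, and that $\operatorname{tr}X=0$.

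The classical dynamics enters through three traces. Let $s_t=\exp(-\epsilon|\int_0^t\chi^2\circ\Phi_{t'}\,dt'|)$, so that $s_t^2$ is the probability that a trajectory segment is not scattered. We claim that, uniformly in $E$ and up to errors $O(\ell^{-\infty})$,

$$\frac{\Theta}{T_H}=1,\qquad m=\bar a,\qquad \frac{\operatorname{tr}X^2}{T_H}=\alpha_\epsilon:=\int_{-\infty}^\infty\langle\tilde a\;\tilde a\circ\Phi_t\;s_t^2\rangle\,dt. \tag{15}$$

By the large deviation bound for Anosov flows [21], the segments of length $|t|$ on which $\chi^2$ averages less than $\langle\chi^2\rangle/2$ have measure at most $Ce^{-c|t|}$. Therefore

$$\langle s_t^2\rangle\le Ce^{-c\epsilon|t|}. \tag{16}$$

To prove (15), put $T=\ell^{3/4}$ and $L=\exp(\ell^{1/8})$, and call a quantity negligible if it is $O(T_H\ell^{-\infty})$. Call a symbol mild if it is bounded, supported in $1/2\le|p|\le3/2$, and each derivative is $O(\hbar^{-o(1)})$. Transport for times $O(T)$ preserves this class. The product formula and Egorov's theorem hold in it to all orders, each order gaining a factor $\hbar^{1-o(1)}$ [22].

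Choose a Schwartz function $f\ge0$ with $f(0)=1$ and compactly supported Fourier transform. Write $P=f(H_0/L)=\int\rho(t)U(-t)\,dt$. The function $\rho$ has integral one, size $O(L)$ and support in $|t|\le C/L$. By Weyl's law, $H_0$ has at most $CT_Hx$ levels in $[-x,x]$ for $x\ge1$. In particular $\operatorname{tr}P\le CLT_H$, and a fixed cutoff near the shell can be inserted next to $P$ with error $O(\hbar^\infty)$. For mild $b$ and $|t|\le2T$ we have

$$\operatorname{tr}\big(\mathrm{Op}(b)U(t)P\big)=T_H\langle b\rangle\rho(t)+\text{negligible}. \tag{17}$$

For $|t|$ below a small constant $t_1$, this is the contribution of zero-length orbits to the trace formula [22]. Its remainder involves finitely many derivatives of $b$ and $\rho$, and so is $O(T_H\hbar^{1-o(1)})$.

For $|t|\ge t_1$ we use the standard nonrecurrence argument. Take a smooth partition $\sum\zeta_i^2=1$ near the shell, with supports of diameter $r=\exp(-\ell^{7/8})$. There are $\hbar^{-o(1)}$ cells. If a cell does not return to itself at any time $t_1/2\le|t'|\le3T$, Egorov's theorem gives $\mathrm{Op}(\zeta_ib)U(t)P\,\mathrm{Op}(\zeta_i)=O(\hbar^\infty)$. These cells contribute a negligible amount.

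Points of the other cells return within distance $re^{CT}$ of themselves. By [23, Lemma 2.1], the pairs consisting of a point of the shell and such a time, with return distance below $r'$, have measure at most $Cr'^3e^{CT}$. A return persists for a time of order $r'$, so these cells cover a part of the shell of measure at most $r^2e^{CT}$. Let $b'$ be what remains of $b$ after removing the nonreturning cells. Cauchy–Schwarz and the case $t=0$ give

$$|\operatorname{tr}(\mathrm{Op}(b')U(t)P)|^2\le\operatorname{tr}P\;\operatorname{tr}\big(\mathrm{Op}(b')\mathrm{Op}(b')^*P\big)\le CL^2T_H^2r^2e^{CT}.$$

This proves (17).

Next let $Y(t)=e^{-it(H_0-iBB^*)}$ and $Y(-t)=Y(t)^*$ for $t\ge0$. These are contractions, and $BB^*=\epsilon\chi\Pi\chi$ equals $\epsilon\chi^2$ microlocally in $|p|<2$. Duhamel's formula therefore gives, for mild $b$ and $|t|\le T$,

$$Y(t)\mathrm{Op}(b)=U(t)\mathrm{Op}(s_tb)+O(\hbar^{1-o(1)}). \tag{18}$$

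With $\Sigma_T=\int_{-T}^Te^{iEt}Y(t)\,dt$, equation (12) becomes

$$\Sigma=\Sigma_T+ie^{iET}GY(T)-ie^{-iET}G^*Y(-T).$$

For $A'=1$ or $A$, equations (16), (18) and the case $t=0$ of (17) bound the trace norm by

$$\|Y(\pm T)A'P\|_1\le\|Y(\pm T)A'P^{1/2}\|_{HS}\|P^{1/2}\|_{HS}\le CLT_He^{-c\epsilon T}.$$

Since $\epsilon T\ge\ell^{1/4}$, it follows from (10) that $\|(\Sigma-\Sigma_T)A'P\|_1$ is negligible. Further, (12) gives $\|(H_0+i)\Psi\|\le C\ell$. The level count then yields $\|\Psi\|_{HS}^2\le C\ell^2T_H$ and $\|(1-P)\Psi\|_{HS}^2\le C\ell^2T_H/L$. Thus $\|\Sigma(1-P)\|_1$ is negligible too.

Up to negligible errors we have shown that

$$\operatorname{tr}Q_A=\operatorname{tr}(A\Sigma_TP),\qquad \operatorname{tr}Q_A^2=\operatorname{tr}(A\Sigma_TA\Sigma_TP).$$

By (17) and (18) the first trace is $T_H\bar a$, to the same accuracy. The second is

$$T_H\iint_{[-T,T]^2}e^{iE(t+t')}\rho(t+t')\,\big\langle(a\circ\Phi_{t+t'})(s_{t'}\circ\Phi_t)(a\circ\Phi_t)\,s_t\big\rangle\,dt\,dt'.$$

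The bracket is uniformly Lipschitz in $t'$, so we may set $t'=-t$ at a cost $O(T_HT/L)$. As $s_{-t}\circ\Phi_t=s_t$, the integrand becomes $\langle a\;a\circ\Phi_t\,s_t^2\rangle$, and (16) extends the integral to all times. Applying these formulas to $1$ and $A-\bar a$ proves (15).

The effect of the scatterer on the segment variance vanishes with its strength:

$$\alpha_\epsilon=\alpha+O(\epsilon). \tag{19}$$

Indeed, there is a space of distributions, containing the smooth functions and with smooth multipliers bounded, on which the generator $\mathcal L$ of the flow has a meromorphic resolvent in $\operatorname{Re}z>-c$. It has no poles in $\operatorname{Re}z>0$, and its pole at zero is simple, with residue the microcanonical average [24]. By the Feynman–Kac formula and analytic continuation, $\alpha_\epsilon/2$ is the value at $z=0$ of $\langle\tilde a\,(z-\mathcal L+2\epsilon\chi^2)^{-1}\tilde a\rangle$.

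The bounded perturbation moves the pole to $-2\epsilon\langle\chi^2\rangle+O(\epsilon^2)$ and changes its left and right eigenvectors by $O(\epsilon)$. Since $\langle\tilde a\rangle=0$, the residue is $O(\epsilon^2)$ and the pole contributes $O(\epsilon)$. The regular part is $\alpha/2+O(\epsilon)$, which gives (19).

Statement (i) now follows from (14) and Bernstein's inequality for a Gaussian quadratic form,

$$\operatorname{Prob}\Big\{|\mathbf y^*R\mathbf y-\operatorname{tr}R|>C\big(\sqrt{x\operatorname{tr}R^2}+x\|R\|\big)\Big\}\le2e^{-x}. \tag{20}$$

Take $x=\ell^2$. Outside probability $O(\hbar^\infty)$ we have $\mathbf y^*Q\mathbf y=\Theta(1+O(\ell^2T_H^{-1/2}))$ and $|\mathbf y^*X\mathbf y|\le C\ell\sqrt{T_H}$. The ratio of the two forms never exceeds $2\|A\|$, and $\mathbb E(\mathbf y^*X\mathbf y)^2=g\operatorname{tr}X^2$. This gives the variance and, by a union bound, the estimate for all levels. The cumulants of $\mathbf y^*X\mathbf y/\sqrt{T_H}$ of order $k\ge3$ are $O((\ell^2/\sqrt{T_H})^{k-2})$. So $\sqrt{T_H}\,\xi_j$, given $E_j=E$, converges to $\mathcal N$ with all moments, uniformly in $E$.

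We turn to the form factor. The perturbation has rank $M$, so $\Lambda$ has at most $CM$ terms. Restricting it to $|E_j|\le\ell\eta$ therefore costs $O(\hbar^\infty)$. By (13), its Fourier components with respect to the phase of $V$ are then

$$\Lambda_n=\frac1{2\pi}\int_{-\ell\eta}^{\ell\eta}h(E)F_n(E)\,dE,\qquad F_n=\operatorname{tr}(XW^n). \tag{21}$$

The term $\Lambda_n$ collects the paths with $|n|$ visits to the scatterer. Different $n$ are orthogonal under the ensemble average, also on any event invariant under $V\to e^{i\theta}V$. This exact orthogonality takes the place of the diagonal approximation.

The size of each term is a question about one circular matrix. For $R=X,Q$ or $Q_A$, Schur orthogonality on the traceless symmetric or Hermitian matrices gives

$$\mathbb E|\operatorname{tr}RW^n|^2=\frac{(\operatorname{tr}R)^2}{M^2}\,k_n+\frac{\big(\operatorname{tr}R^2-(\operatorname{tr}R)^2/M\big)\,(M-k_n/M)}{M-1+\beta M(M-1)/2}. \tag{22}$$

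Here $k_n=\mathbb E|\operatorname{tr}W^n|^2=MK_{\rm RMT}(|n|/M)+O(1)$ for $n\ne0$ [19]. In particular $F_0=0$, and

$$\mathbb E|F_n|^2=\frac{g\operatorname{tr}X^2}{M}\big(1+O(1/M)\big)\qquad(n\ne0). \tag{23}$$

The leading term does not depend on $n$, which is why the form factor will be flat.

It remains to convert the number of visits into a time. Matrices without an argument now refer to $E=0$. Let $\tau=\Theta(0)/M\asymp\hbar$ be the mean delay, and put

$$n_0=\lceil D^{2/3}/\tau\rceil,\qquad t_0=n_0\tau,\qquad Q^{(n)}=\sum_{k=0}^{n-1}W^{-k}QW^k.$$

We show that the event $\mathcal G$ defined by

$$\|Q^{(n_0)}-t_0\|\le C\ell\sqrt{t_0} \tag{24}$$

has probability $1-O(\hbar^\infty)$. This event does not depend on the phase of $V$.

For each dyadic length $\gamma=2\pi2^{-k}\ge1/n_0$, divide the circle into arcs of length $\gamma$. Note that $M\gamma\ge cT_H^{1/3}$. An arc holds at most $CM\gamma$ eigenphases, outside probability $e^{-cM\gamma}$. For the CUE this follows because the count is a sum of independent Bernoulli variables [25]. The COE case follows because alternate points of two superposed COE spectra form a CUE spectrum [19].

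Given the eigenphases, the spectral projector $\Pi'$ of two adjacent arcs has a uniformly distributed range, of dimension $d\le CM\gamma$. Its unit sphere has a $1/4$-net of at most $9^{2d}$ vectors, each distributed as $\mathbf y/|\mathbf y|$. Apply (20) to $Q-\tau$, with $x$ a large multiple of $M\gamma$. We have $\operatorname{tr}Q^2\le C\ell^2M\tau$, and $|\mathbf y|^2\ge M/2$ outside probability $e^{-cM}$. Hence

$$\|\Pi'(Q-\tau)\Pi'\|\le C\big(\ell\sqrt{\gamma\tau}+\ell^2\gamma\big) \tag{25}$$

outside probability $Ce^{-cM\gamma}$, when $\gamma$ is below a small constant. For larger $\gamma$, (25) follows from $\|Q\|\le C\ell^2$. There are only $O(n_0)$ arcs, so all these bounds hold together with probability $1-O(\hbar^\infty)$.

In the eigenbasis of $W$, one obtains $Q^{(n_0)}-t_0$ by multiplying the entries of $Q-\tau$ by $\sum_{k<n_0}e^{ik\varphi}$, where $\varphi$ is the difference of the two eigenphases. Split this function smoothly into dyadic pieces supported in $|\varphi|\le\gamma$. The Fourier coefficients of each piece have absolute sum at most $C/\gamma$. For the innermost piece this follows from the sum itself, and for the others from the expression $(1-e^{in_0\varphi})/(1-e^{i\varphi})$. Each piece couples only equal or adjacent arcs. By (25) it contributes at most $C(\ell\sqrt{\tau/\gamma}+\ell^2)$ to the norm, and summing over $\gamma$ proves (24).

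On $\mathcal G$ we can follow all powers of $W$ to complex energies. Let $r_0=\ell^4\eta$, $\delta=\ell^5D^{-1/3}$ and $|z|\le2r_0$. With $J=(1+zG)^{-1}=1+O(\ell^2|z|)$ we have $\Psi(z)=J\Psi$, and (11) gives $W(z)=W(1+iz\Psi^*J\Psi)$.

For $1\le n\le n_0$, let $\boldsymbol\Psi$ be the column with blocks $\Psi W^k$, $0\le k<n$. Then $\boldsymbol\Psi^*\boldsymbol\Psi=Q^{(n)}\le2t_0$. Let $\mathcal T$ be the strictly lower block triangular part of $\boldsymbol\Psi\boldsymbol\Psi^*$. Repeated bisection of the triangle gives $\|\mathcal T\|\le2t_0\lceil\log_2n\rceil\le C\ell t_0$. Expanding the product, with $J$ acting on each block, we find

$$W^{-n}W(z)^n=1+iz\,\boldsymbol\Psi^*J(1-iz\mathcal TJ)^{-1}\boldsymbol\Psi=1+izQ^{(n)}+O(\ell t_0^2|z|^2), \tag{26}$$

because $\ell t_0|z|\le C\delta\ll1$.

By (24) and (26), the matrix $\Xi(z)=e^{-it_0z}W(z)^{n_0}$ differs from $\Xi(0)$ by at most $C\delta t_0|z|$. Cauchy's estimate gives $\|\Xi'(z)\|\le C\delta t_0$ for $|z|\le r_0$. Since $\Xi$ is unitary on the real axis, $\|\Xi(z)^{\pm1}\|\le\exp(C\delta t_0|\operatorname{Im}z|)$. Multiplying blocks, with (26) for the incomplete one, yields

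$$\|e^{-in\tau z}W(z)^n\|\le2\exp\big(C\delta|n|\tau|\operatorname{Im}z|\big)\qquad(n\in\mathbb Z,\ |z|\le r_0). \tag{27}$$

The matrix $Q_A$ continues analytically as $\Psi(\bar z)^*A\Psi(z)$, and likewise $Q$. As $J$ is close to one, $\Theta(z)=\Theta(0)(1+o(1))$. So $X$ also continues analytically, with $\|X(z)\|_1\le CT_H$. Put $\omega_n=n\tau-t$ and $\tilde F_n(z)=1_{\mathcal G}\,e^{-in\tau z}F_n(z)$. Condition (5) gives $\delta|t|r_0\le\ell^9D^{-1/12}\le1$. Hence (27) implies

$$|\tilde F_n(z)|\le CT_H\exp\big(C\delta|\omega_n||\operatorname{Im}z|\big)\qquad(|z|\le r_0). \tag{28}$$

Consider first the terms with $|\omega_n|\ge\ell^2/\eta$. Deform the path in (21) into three sides of a rectangle of height $\eta$, on the side where $e^{i\omega_nz}$ decays. On $\mathcal G$ this gives

$$|\Lambda_n|\le CT_H\big(\eta e^{-\eta|\omega_n|/2}+e^{-\ell^2/2}/|\omega_n|\big).$$

The squares of these bounds sum to $O(\hbar^\infty)$.

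For the remaining terms, (28) gives $|\tilde F_n|\le CT_H$ throughout the disc. Let $\|\cdot\|_2$ be the root mean square over the ensemble. On the real diameter, (23) gives the much smaller bound $\|\tilde F_n\|_2\le C\sqrt\tau$. The function $\log\|\tilde F_n(z)\|_2$ is subharmonic, and the logarithms of the two bounds differ by $O(\ell)$. In either half disc, the harmonic measure of the arc seen from $z$ is $O(|z|/r_0)$. Consequently $\|\tilde F_n(z)\|_2\le C\sqrt\tau$ for $|z|\le r_0/\ell=\ell^3\eta$. The Schwarz lemma now gives, for $|E|\le\ell\eta$,

$$\|\tilde F_n(E)-\tilde F_n(0)\|_2\le C\sqrt\tau\,\frac{|E|}{\ell^3\eta}.$$

Replacing $\tilde F_n(E)$ by $\tilde F_n(0)$ in (21) thus costs $C\sqrt\tau\,\eta\ell^{-3}$. There are at most $C\ell^2/(\eta\tau)$ such terms, and their errors are orthogonal. We conclude that

$$\mathbb E|\Lambda-\Lambda^0|^2\le C\eta\ell^{-4},\qquad \Lambda^0=\frac{\eta}{\sqrt{2\pi}}\sum_ne^{-\eta^2(n\tau-t)^2/2}F_n(0). \tag{29}$$

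The complement of $\mathcal G$ does not affect this bound, since both variables are $O(M)$ and $\eta\ge\hbar^\kappa$.

The sum of $e^{-\eta^2(n\tau-t)^2}$ over $n\ne0$ is $\sqrt\pi/(\eta\tau)+O(1)$. Orthogonality and (23) therefore give

$$\mathbb E|\Lambda^0|^2=\frac{\eta}{2\sqrt\pi}\,\frac{g\operatorname{tr}X^2}{\Theta}\,\big(1+O(\hbar)\big).$$

With (15) and (29) we obtain

$$T_HK_\xi(t)=g\alpha_\epsilon+O(\ell^{-2}), \tag{30}$$

and (19) turns this into (6).

For the uncentred form factor, repeat the argument with $Q_A$ in place of $X$. By (22) the bound on the real diameter becomes $C\sqrt{\tau T_H}$ for $n\ne0$, and the error in (29) becomes $C\eta T_H\ell^{-4}$. When $|t|\ge\ell^2/\eta$, the contour shift removes the term $n=0$. For the other terms (22) gives

$$\mathbb E|\operatorname{tr}Q_AW^n|^2=m^2\tau\Theta\,K_{\rm RMT}(|n|\tau/\Theta)+O(\ell^2\tau).$$

The Gaussian weight confines $n\tau$ to within $O(1/\eta)$ of $t$, and $(1+x)K_{\rm RMT}'(x)$ is bounded. Together with (15) this proves (7), and completes (ii).

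Equation (29) also contains the joint distribution. Take $\eta=1/T_H$ and $t=\lambda T_H$ with $\lambda$ fixed. Poisson summation, with $\varphi_\nu\in(-\pi,\pi]$, gives

$$\Lambda^0=\sum_\nu\frac{\mathbf v_\nu^*X\mathbf v_\nu}{\tau}\,h(-\varphi_\nu/\tau)+O(\hbar^\infty).$$

The same comparison applies to the unweighted sum $\sum_jh(E_j)$, with $Q$ in place of $X$. Its term $n=0$ is handled directly by (15), and its mean square error is $O(\ell^{-4})$. Writing $x_\nu=-T_H\varphi_\nu/\tau$, we find that the two random measures

$$\sum_j\delta_{T_HE_j}-\sum_\nu\frac{\mathbf v_\nu^*Q\mathbf v_\nu}{\tau}\,\delta_{x_\nu},\qquad \sqrt{T_H}\Big(\sum_j\xi_j\delta_{T_HE_j}-\sum_\nu\frac{\mathbf v_\nu^*X\mathbf v_\nu}{\tau}\,\delta_{x_\nu}\Big) \tag{31}$$

tend to zero in mean when tested against $e^{-x^2/2-i\lambda x}$. These functions span a dense subspace of $L^1(\mathbb R)$. By (14), (15) and (20), the mean total variation of each measure is bounded by $C\,dx$. Hence both tend to zero on every bounded interval.

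The points $x_\nu$ converge to the bulk random matrix process [19] and are independent of the eigenvectors. Any fixed number of eigenvectors can be generated by orthonormalizing independent Gaussian vectors. Then $\sqrt M\,\mathbf v_\nu$ differs from $\mathbf y_\nu$ by a combination of these vectors with coefficients $O(M^{-1/2})$ in probability. In probability we also have $\mathbf y_\mu^*X\mathbf y_\nu=O(\sqrt{T_H})$ and $\mathbf y_\mu^*Q\mathbf y_\nu=O(T_H)$.

It follows that $\mathbf v_\nu^*Q\mathbf v_\nu/\tau\to1$, while the numbers $\sqrt{T_H}\,\mathbf v_\nu^*X\mathbf v_\nu/\tau$ converge to independent copies of $\mathcal N$. The limiting process has no multiple points, so a fine partition of a bounded interval separates its points with probability close to one. The comparison (31) then matches levels and marks one by one. This proves the first part of (iii).

All estimates remain uniform when the reference energy $0$ is moved anywhere in $[-1,1]$. To prove (8) we may assume $w\ge0$. Cut $[-1,1]$ into intervals of length $k/T_H$, with $k$ fixed. The sum of $w(\sqrt{T_H}\,\xi_j)$ over one interval converges in law to a variable of mean $k\,\mathbb Ew(\mathcal N)/2\pi$ and variance $O(k)$. By (14) and the convergence of moments, its expectation converges to the same mean, so these nonnegative sums are uniformly integrable. Their mean absolute deviations are therefore at most $C\sqrt k$ in the limit, uniformly in the interval. Adding the $O(T_H/k)$ intervals bounds the upper limit of (8) by $C/\sqrt k$. Letting $k\to\infty$ completes the proof.

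In summary, one weak random scatterer is enough to produce both contributions to the weighted form factor on any Anosov surface. The leading one has the random matrix shape. The fluctuation term is constant across the Heisenberg time and is fixed by the variance of unperturbed trajectory segments. The same proof applies at fixed $\epsilon\le1$, with $\alpha_\epsilon$ in place of $\alpha$ and errors $O(\ell^{-2})$ in place of $O(\epsilon)$.

Two questions remain open. The first is the unperturbed Laplacian, for which arithmetic examples [8] show that some genericity assumption is to be expected. The second concerns the centring. The mean square deviation from the classical value $\bar a$ is $(g\alpha+O(\epsilon))/T_H+(m(E)-\bar a)^2$. We have shown that the last term is $O(\ell^{-\infty})$, but not that it is $o(1/T_H)$. For deviations from $\bar a$ itself, the Feingold–Peres value is therefore established as a lower bound, and equality is reduced to an estimate on the deterministic trace $\operatorname{tr}[(A-\bar a)\Sigma(E)]$.

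[1] M.V. Berry, Proc. R. Soc. London A **400**, 229 (1985)

[2] B. Eckhardt and J. Main, Phys. Rev. Lett. **75**, 2300 (1995); arXiv:chao-dyn/9508006

[3] M. Feingold and A. Peres, Phys. Rev. A **34**, 591 (1986)

[4] B. Eckhardt, S. Fishman, J. Keating, O. Agam, J. Main and K. Müller, Phys. Rev. E **52**, 5893 (1995)

[5] M. Turek, D. Spehner, S. Müller and K. Richter, Phys. Rev. E **71**, 016210 (2005); for the related parametric correlations, J. Kuipers and M. Sieber, J. Phys. A **40**, 935 (2007)

[6] Ya.M. Blanter, A.D. Mirlin and B.A. Muzykantskii, Phys. Rev. Lett. **80**, 4161 (1998)

[7] S. Zelditch, Commun. Math. Phys. **160**, 81 (1994); R. Schubert, Ann. Henri Poincaré **7**, 1085 (2006); for a review, S. Nonnenmacher, arXiv:2606.12098

[8] W. Luo and P. Sarnak, Ann. Sci. Éc. Norm. Supér. **37**, 769 (2004); P. Zhao, Commun. Math. Phys. **297**, 475 (2010); P. Kurlberg and Z. Rudnick, Ann. Math. **161**, 489 (2005); P. Kurlberg, L. Rosenzweig and Z. Rudnick, Nonlinearity **20**, 2289 (2007)

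[9] L. Shou, Quantum variance and fluctuations for Walsh-quantized baker's maps, preprint (2025)

[10] G. Cipolloni, L. Erdős and D. Schröder, Ann. Probab. **50**, 984 (2022); G. Cipolloni, L. Erdős, J. Henheik and O. Kolupaiev, Forum Math. Sigma **11**, e74 (2023)

[11] M.R. Zirnbauer, in Supersymmetry and Trace Formulae: Chaos and Disorder, Plenum, New York, 1999

[12] S. Chatterjee and J. Galkowski, J. Spectr. Theory **8**, 1 (2018)

[13] M. Ingremeau and M. Vogel, arXiv:2306.11617

[14] J. Moy, arXiv:2610.09869

[15] C. Liverani, Ann. Math. **159**, 1275 (2004)

[16] P.W. Brouwer, Phys. Rev. B **51**, 16878 (1995)

[17] S. Dyatlov, L. Jin and S. Nonnenmacher, J. Amer. Math. Soc. **35**, 361 (2022); arXiv:1906.08923

[18] E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992); E.B. Bogomolny, Nonlinearity **5**, 805 (1992). The idea of transferring eigenphase statistics to levels through the mean delay also comes from these papers.

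[19] P.J. Forrester, Log-Gases and Random Matrices, Princeton, 2010; for $k_n$, F. Haake, M. Kuś, H.-J. Sommers, H. Schomerus and K. Życzkowski, J. Phys. A **29**, 3641 (1996)

[20] R. Jozsa, D. Robb and W.K. Wootters, Phys. Rev. A **49**, 668 (1994)

[21] Y. Kifer, Trans. Amer. Math. Soc. **321**, 505 (1990)

[22] M. Dimassi and J. Sjöstrand, Spectral Asymptotics in the Semi-Classical Limit, Cambridge, 1999; M. Zworski, Semiclassical Analysis, AMS, 2012; see also [17, Section 2]

[23] S. Dyatlov and M. Zworski, Ann. Sci. Éc. Norm. Supér. **49**, 543 (2016); arXiv:1306.4203

[24] O. Butterley and C. Liverani, J. Mod. Dyn. **1**, 301 (2007); F. Faure and J. Sjöstrand, Commun. Math. Phys. **308**, 325 (2011)

[25] J.B. Hough, M. Krishnapur, Y. Peres and B. Virág, Probab. Surveys **3**, 206 (2006)
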